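\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\renewcommand\gg{\mathfrak g}
\newcommand\frakl{\mathfrak l}
\newcommand\frakq{\mathfrak q}
\newcommand\fraks{\mathfrak s}
\newcommand\frakt{\mathfrak t}
\newcommand\uu{\mathfrak u}
\newcommand\zz{\mathfrak z}
\newcommand\Sl{\mathfrak{sl}}
\newcommand\psl{\mathfrak{psl}}
\newcommand\ZZ{\mathbb Z}
\newcommand\ad{\mathrm{ad}}
\newcommand\scon{\mathrm{sc}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
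\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{$G$-complete reducibility and semisimple adjoint modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a closed subgroup of a connected reductive group $G$ over an
algebraically closed field of characteristic $p>0$. Bate, Herpel, Martin and
R\"ohrle proved that $H$ is $G$-completely reducible if it acts semisimply on
$V\otimes V^*$ for a faithful $G$-module $V$. We show that it is enough for
$H$ to act semisimply on the Lie algebra of the adjoint group of $G$, or on
that of the simply connected cover of $[G,G]$. There is no restriction on $p$
and no separability hypothesis; the result was known for good $p$.

The same criterion holds for $\Lie G$ itself, apart from some intermediate
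isogeny types in types $A$ and $D$, which we leave open. In particular, it
holds for all exceptional groups in all characteristics.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be an algebraically closed field of characteristic $p>0$. In this
paper $G$ denotes a connected reductive group over $k$ with Lie algebra $\gg$,
and $H$ denotes a closed subgroup of $G$. In Serre's terminology
\cite{serre2}, $H$ is \emph{$G$-completely reducible} ($G$-cr) if every
parabolic subgroup of $G$ containing $H$ has a Levi subgroup containing $H$,
and \emph{$G$-irreducible} if no proper parabolic subgroup contains $H$. For
$G=\GL(V)$ these conditions say that the $H$-module $V$ is semisimple,
respectively simple. One calls $H$ \emph{separable in $G$} if $\Lie C_G(H)$ is
the whole fixed point space $\gg^H$. A $G$-module $V$, with representation
$\rho\colon G\to\GL(V)$, is \emph{non-degenerate} if $(\ker\rho)^\circ$ is a
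torus.

We start from two criteria which deduce $G$-complete reducibility from the
semisimplicity of one module, and which are valid for all $p$. The first is
due to Bate, Herpel, Martin and R\"ohrle. It was derived from the second,
which is due to Bate, Martin and R\"ohrle.

\begin{thm}[{\cite[Thm.~1.4]{BHMR}}]
\label{thm:BHMR}
Let $V$ be a non-degenerate $G$-module such that $V\otimes V^*$ is a
semisimple $H$-module. Then $H$ is $G$-cr, and $\rho(H)$ is separable in
$\rho(G)$.
\end{thm}

\begin{thm}[{\cite[Thm.~3.46]{BMR}}]
\label{thm:BMR}
A separable subgroup of $G$ which acts semisimply on $\gg$ is $G$-cr.
\end{thm}

Since $\Lie\rho(G)$ is a submodule of $V\otimes V^*$, one would like to assume
in Theorem~\ref{thm:BHMR} only that this submodule is semisimple. This amounts
to dropping separability from Theorem~\ref{thm:BMR}. Bate, Martin, R\"ohrle
and Tange ask in \cite[\S 4]{BMRT} whether that is possible. They show that it
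is when $p$ is very good for $G$ \cite[Thm.~1.7]{BMRT}, which improves the
bound $p>2h-2$ in terms of the Coxeter number from \cite[Cor.~5.5]{serre2}.
They also settle the adjoint and simply connected isogeny types when $p$ is
good \cite[\S 4]{BMRT}. For bad $p$ they need an additional hypothesis on $H$
\cite[Thm.~4.1]{BMRT}.

Our main result covers all primes. Let $G_\ad$ be the adjoint group of $G$ and
let $G_\scon$ be the simply connected cover of $[G,G]$. Their Lie algebras
$\gg_\ad$ and $\gg_\scon$ are $G$-modules in a natural way.

\begin{thm}
\label{thm:main}
If $H$ acts semisimply on $\gg_\ad$ or on $\gg_\scon$, then $H$ is
$G$-completely reducible.
\end{thm}

The hypotheses of Theorem~\ref{thm:BMR} imply that $\gg_\ad$ is semisimple,
and those of Theorem~\ref{thm:BHMR} imply the same for $\rho(G)$; see
Remark~\ref{rem:compare}. So Theorem~\ref{thm:main} contains the complete
reducibility assertions of both. It also applies to non-separable subgroups,
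which neither of them reaches; see Example~\ref{ex:E8}.

\medskip

Our second result concerns $\gg$ itself. Call a simple group $K$
\emph{intermediate} if both isogenies $K_\scon\to K\to K_\ad$ are inseparable.
Then $p^2$ divides the order of the fundamental group of the root system. So
either $K=\SL_n/\mu_m$ with $p$ dividing both $m$ and $n/m$, or $p=2$ and $K$
is $\SO_{2n}$ or a half-spin group.

\begin{thm}
\label{thm:LieG}
Suppose that every intermediate simple factor of $G$, if there is any, has
type $A_7$ or $A_8$. If $H$ acts semisimply on $\gg$, then $H$ is
$G$-completely reducible.
\end{thm}

This answers the question from \cite{BMRT}, for every $p$, for all simple
groups of type $B$, $C$, $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, and for all
adjoint and all simply connected groups. For odd $p$ the only simple factors
it excludes have type $A_{n-1}$ with $p^2\mid n$ and $n\ge 18$. We have
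neither a proof nor a counterexample in the excluded cases; see
Remark~\ref{rem:open}.

\medskip

The proof of Theorem~\ref{thm:main} begins with an inductive step taken from
the proof of \cite[Thm.~4.1]{BMRT}: a reducible subgroup acting semisimply on
$\gg$ lies in the centralizer $M$ of a semisimple element of $\gg$. For bad
$p$ the group $M$ need not be a Levi subgroup, and the hypothesis need not
pass to $M_\ad$. We list the simple factors of $M$ for which this can happen
(Lemma~\ref{lem:list}) and treat each of them. The hardest are $A_7$ in $E_7$,
and $A_8$ and $D_8$ in $E_8$. For the first two we prove a converse theorem,
in the spirit of \cite{serre0.5}, for the module $\psl(V)$
(Proposition~\ref{prop:psl}). It uses the lists of low-dimensional
representations of finite simple groups, and hence the classification of these
groups. Theorem~\ref{thm:main} depends on the classification only through
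factors $E_7$ with $p=2$ and factors $E_8$ with $p\le 3$.

\section{Preliminaries}
\label{sec:prelims}

All modules are finite-dimensional over $k$. Given a maximal torus $T$ of $G$,
we write $X$ for its character group, $\Phi$ for the root system and
$U_\alpha$ for the root subgroups. We identify $\frakt=\Lie T$ with
$\Hom(X,k)$, so that $d\alpha(x)=x(\alpha)$. For a connected reductive
subgroup $M\supseteq T$, the root system of $M$ is denoted $\Phi_M$.

The first lemma collects standard facts; see \cite[Lem.~2.12]{BMR} for (i) and
\cite[Prop.~3.2]{serre2} for (ii). Part (iii) holds because the parabolic
subgroups of $G$ inside $P$ are the preimages of those of $L$.

\begin{lem}
\label{lem:basic}
\begin{itemize}
\item[(i)] Complete reducibility is preserved and reflected by isogenies.
Moreover, $H$ is $G$-cr if and only if its image in each simple factor $K$ of
$G_\ad$ is $K$-cr.
\item[(ii)] A subgroup of a Levi subgroup $L$ of $G$ is $G$-cr if and only if
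it is $L$-cr.
\item[(iii)] Let $P$ be minimal among the parabolic subgroups containing $H$,
and let $L$ be a Levi subgroup of $P$. Then the image of $H$ under $P\to L$ is
$L$-irreducible.
\end{itemize}
\end{lem}

\begin{lem}
\label{lem:End}
Let $W$ be an $H$-module such that $\End(W)$ is semisimple. Then $W$ is
semisimple, and its simple summands have dimension prime to $p$.
\end{lem}

\begin{proof}
The first claim is Theorem~\ref{thm:BHMR} for $\GL(W)$. If $W_1$ is a simple
summand, then $\End(W_1)$ is semisimple, so $\tr\colon\End(W_1)\to k$ splits.
Thus some $H$-endomorphism of $W_1$ has non-zero trace, and it is a scalar by
Schur's lemma.
\end{proof}

The next two lemmas compare adjoint modules. Both observations are well known.

\begin{lem}
\label{lem:quotient}
Let $M\supseteq T$ be a connected reductive subgroup of $G$ and let $K$ be a
simple factor of $M$, with root system $\Psi$. If $X/\ZZ\Psi$ has no
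$p$-torsion, then $\Lie K_\ad$ is a quotient of the $M$-module $\Lie M$.
\end{lem}

\begin{proof}
The differential of $M\to K_\ad$ is bijective on the root spaces for $\Psi$.
On $\frakt$ it is the restriction map $\Hom(X,k)\to\Hom(\ZZ\Psi,k)$, which is
surjective by hypothesis.
\end{proof}

\begin{lem}
\label{lem:dual}
Let $G$ be simple. If $G$ has type $B$ or $C$, assume that $p\ne2$. Then
$\gg_\scon$ is a semisimple $H$-module if and only if $\gg_\ad$ is.
\end{lem}

\begin{proof}
If there are two root lengths, then $G_\scon\to G_\ad$ is separable and
$\gg_\scon\cong\gg_\ad$. Otherwise take the invariant form on the complex Lie
algebra for which coroots have norm $2$. It puts the coroot and coweight
lattices in duality, and it pairs opposite Chevalley root vectors to $\pm1$.
So the two Chevalley $\ZZ$-forms are dual, and $\gg_\scon\cong\gg_\ad^*$.
\end{proof}

We end with two results on finite groups. A module is \emph{orthogonal} if it
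carries an invariant non-degenerate symmetric bilinear form. The following
lemma is read off from the tables of Hiss and Malle \cite{HM} and, for groups
of Lie type in characteristic $p$, from those of L\"ubeck \cite{luebeck}
together with Steinberg's theorems \cite{steinberg}. We stress that $S$ is
simple, not merely quasi-simple.

\begin{lem}
\label{lem:tables}
Let $S$ be a non-abelian finite simple group and let $W$ be a simple
$kS$-module of dimension $d$.
\begin{itemize}
\item[(i)] Let $p=2$ and $d\in\{3,7\}$. Then $S$ is $\SL_d(q)$ or $\SU_d(q)$
with $q$ even, and $W$ is a Frobenius twist of the natural module or its dual.
\item[(ii)] Let $p=3$. Then $d\neq2$. If $d=4$, then $S$ is
$\mathrm{Alt}_5$ or $\PSL_2(3^f)$. If $d=8$, then $W$ is orthogonal.
\end{itemize}
\end{lem}

In the last case $S$ is $\Omega_8^-(3^f)$ or ${}^3D_4(3^f)$; all other
quasi-simple irreducible subgroups of $\GL_8(k)$ have non-trivial centre when
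$p=3$.

\begin{lem}
\label{lem:H1}
In Lemma~\ref{lem:tables}(i) with $d=7$ we have $H^1(S,W)=0$.
\end{lem}

\begin{proof}
After twisting by an automorphism of $S$, we may take $W$ to be the natural
module. For $\SL_7(q)$ the result is due to Higman \cite{higman}; see also
\cite{bell}. For $\SU_7(q)$ it is also known, and we include a short argument
of the type used in \cite{AG}.

We must show that every affine action of $S$ with linear part $W$ has a fixed
point. Let $D$ be the diagonal subgroup of $S$ for an orthonormal basis
$e_1,\dots,e_7$. Let $D_0\le D$ consist of the elements whose first five
entries agree. These groups have odd order and fix no non-zero vector of $W$.
So each has a unique fixed point, and it is the same point $f$ for both. The
stabilizer $S_f$ therefore contains the permutation matrices, which normalize
$D$, and the subgroup $\SU_5(q)$ on $\langle e_1,\dots,e_5\rangle$, which
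centralizes $D_0$.

Now $\SU_5(q)$ is transitive on its non-zero vectors of any given norm. So it
moves any isotropic vector of $\mathbb F_{q^2}^7$ to one with at most four
non-zero coordinates, and a permutation moves this vector into
$\langle e_1,\dots,e_5\rangle$. Hence $S_f$ contains all transvections of $S$,
and these generate $S$.
\end{proof}

\section{Classical groups in characteristic $2$}
\label{sec:classical}

In this section $p=2$. We first prove Theorem~\ref{thm:main} in types $B$ and
$C$. For a symplectic space $V$ with symplectic basis $e_i,f_i$, let
$\omega=\sum e_i\wedge f_i$ be the invariant element of $\Lambda^2V$.

\begin{lem}
\label{lem:Sp}
If $H\le\Sp(V)$ acts semisimply on $V$ and on $\Lambda^2V/k\omega$, then $H$
is $\Sp(V)$-cr.
\end{lem}

\begin{proof}
We use induction on $\dim V$. We may assume that $H$ is not
$\Sp(V)$-irreducible, so $V$ has a totally isotropic simple submodule $W$. Let
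$W'$ be a submodule complementary to $W^\perp$. Then $V_1=W\oplus W'$ is
non-degenerate. As $W'\cong W^*$ is simple, it is either non-degenerate or
totally isotropic.

Suppose that $W'$ is non-degenerate. Then $W\cong W^*\cong W'$ has even
dimension, and $V_1=W'\perp W''$ with $W''\cong W$. The submodule
$W'\wedge W''\cong\End(W)$ of $\Lambda^2V$ does not contain $\omega$, since
$\omega$ has a non-zero component in $\Lambda^2W'$. So $\End(W)$ is
semisimple, contrary to Lemma~\ref{lem:End}.

Thus $W'$ is totally isotropic, and $H$ lies in the Levi subgroup
$\GL(W)\times\Sp(V_2)$, where $V_2=V_1^\perp$. The module $\Lambda^2V_2$
embeds in $\Lambda^2V/k\omega$, so the image of $H$ in $\Sp(V_2)$ is
completely reducible by induction. Its image in $\GL(W)$ is irreducible. Now
apply Lemma~\ref{lem:basic}.
\end{proof}

\begin{prop}
\label{prop:BC}
Theorem~\ref{thm:main} holds for $p=2$ and $G$ simple of type $B_n$ or $C_n$.
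\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(i) we may assume that $G=\Sp(V)$ or
$G=\SO(\widetilde V)$, where $\dim V=2n$ and $\dim\widetilde V=2n+1$. In the
second case put $V=\widetilde V/R$, where $R$ is the radical of the bilinear
form $b$ on $\widetilde V$. There is then an isogeny $G\to\Sp(V)$. So in both
cases it suffices to check the hypotheses of Lemma~\ref{lem:Sp}.

Let $G=\Sp(V)$. Then $\gg_\scon$ is the space of symmetric tensors in
$V\otimes V\cong\End(V)$. The tensors $v\otimes w+w\otimes v$ span a submodule
isomorphic to $\Lambda^2V$, in which $\omega$ is the identity endomorphism.
The quotient is the Frobenius twist of $V$. The image of $\gg_\scon$ in
$\gg_\ad$ is $\gg_\scon/k\omega$. So $\Lambda^2V/k\omega$ and the twist of $V$
are subquotients of both $\gg_\scon$ and $\gg_\ad$.

Let $G=\SO(\widetilde V)$. Then $\gg_\ad\cong\Lambda^2\widetilde V$ has the
submodule $R\wedge\widetilde V\cong V$, with quotient $\Lambda^2V$. The image
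of $\gg_\scon$ in $\gg_\ad$ is spanned by the root spaces and the coroots, so
it is the kernel of the functional $v\wedge w\mapsto b(v,w)$. It contains
$R\wedge\widetilde V$, with quotient
$\ker(b\colon\Lambda^2V\to k)\cong(\Lambda^2V/k\omega)^*$. In either case $V$
and $\Lambda^2V/k\omega$ are semisimple.
\end{proof}

The next lemma will dispose of the subgroup $D_8$ of $E_8$.

\begin{lem}
\label{lem:noirr}
Let $p=2$ and let $G$ be simple of type $A_{n-1}$ with $4\mid n$, or of type
$D_n$ with $n$ odd. Then no $G$-irreducible subgroup acts semisimply on
$\gg_\ad$.
\end{lem}

\begin{proof}
We may take $G=\SL(V)$ or $G=\SO(V)$. Then $\gg_\ad=\widehat\gg/k\cdot1$ for a
subalgebra $\widehat\gg$ of $\End(V)$, and $\widehat\gg$ has a non-zero
invariant functional $s$ with $s(1)=0$, as follows. In type $A$, take
$\widehat\gg=\End(V)$ and $s=\tr$. In type $D$, let $Q$ be the quadratic form
and $b$ its polarization. Take $\widehat\gg$ to be the Lie algebra of the
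group of similitudes. It consists of the $Z\in\End(V)$ for which there is a
scalar $s(Z)$ with $b(Zv,v)=s(Z)Q(v)$ for all $v$.

Suppose that $H$ is $G$-irreducible and semisimple on $\gg_\ad$. Then $s$
splits on $\gg_\ad$. So there are $Z\in\widehat\gg$ with $s(Z)=1$ and a
homomorphism $\chi\colon H\to(k,+)$ such that $hZh^{-1}=Z+\chi(h)$ for all
$h\in H$. The generalized eigenspaces $V_a$ of $Z$ satisfy
$hV_a=V_{a+\chi(h)}$. In particular, $\Gamma=\chi(H)$ is finite.

In type $A$, irreducibility forces the eigenvalues of $Z$ to form a single
coset $a+\Gamma$, all with the same multiplicity $m$. Then $n=m|\Gamma|$ and
$\tr Z=na+m\sum_{\gamma\in\Gamma}\gamma$. The last sum vanishes unless
$|\Gamma|=2$, and in that case $m$ is even. So $\tr Z=0$, a contradiction.

In type $D$, polarizing shows that the adjoint of $Z$ is $1+Z$. So
$V_a\perp V_{a'}$ unless $a'=a+1$. As $Q(v)=b(Zv,v)$, the space
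$V_\Sigma=\bigoplus_{a\in\Sigma}V_a$ is totally singular whenever no two
elements of $\Sigma\subseteq k$ differ by $1$. If $1\notin\Gamma$, take
$\Sigma=a+\Gamma$ for an eigenvalue $a$. Then $H$ stabilizes $V_\Sigma$,
contrary to irreducibility. So $\chi(h)=1$ for some $h\in H$. Let $\Sigma$
contain exactly one member of each pair $\{a,a+1\}$ of eigenvalues. Then
$V=V_\Sigma\oplus hV_\Sigma$. This is impossible, because for odd $n$ two
complementary maximal totally singular subspaces lie in different
$\SO(V)$-orbits.
\end{proof}

\section{A converse theorem for $\psl(V)$}
\label{sec:psl}

Suppose that $p$ divides $\dim V$, and put $\psl(V)=\Sl(V)/k\cdot1$. The trace
computations in the next lemma are modelled on those of \cite{serre0.5}.

\begin{lem}
\label{lem:psl}
Suppose that $H\le\GL(V)$ acts semisimply on $\psl(V)$ and that
$0\to A\to V\to B\to0$ is a non-split sequence of $H$-modules.
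\begin{itemize}
\item[(i)] $A$ and $B$ are simple, of dimension prime to $p$.
\item[(ii)] If $p$ is odd and $A$ or $B$ is orthogonal, then the dimension of
that module is congruent to $1$ modulo $p$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\psl(V^*)\cong\psl(V)$, it suffices to prove the assertions for $A$.
Put $a=\dim A$ and $N=\Hom(B,A)$, and let $0\ne c\in H^1(H,N)$ be the class of
the given sequence. Note that $\dim B=-a$ in $k$. Let $\frakq$ be the
stabilizer of $A$ in $\Sl(V)$, and let
\[
\frakl=\{(Y,Z)\in\End(A)\oplus\End(B)\mid\tr Y+\tr Z=0\}.
\]
There is an exact sequence $0\to N\to\frakq\to\frakl\to0$. It splits, since
$N$ has a complement in $\frakq/k\cdot 1\subseteq\psl(V)$, whose preimage is a
complement to $N$ in $\frakq$. Conjugating block triangular matrices shows
that its class in $H^1(H,\Hom(\frakl,N))$ is $\pm\mu_*c$, where
\[
\mu\colon N\to\Hom(\frakl,N),\qquad \mu(\phi)(Y,Z)=Y\phi-\phi Z.
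\]
Therefore
\begin{equation}
\label{eq:vanish}
(r\circ\mu)_*c=0\quad\text{for every $H$-homomorphism }
r\colon\Hom(\frakl,N)\to N.
\end{equation}
Evaluation at a fixed point $(Y,Z)\in\frakl^H$ is such a homomorphism, so
$Yc=cZ$ for these pairs.

(i) If $p\mid a$, then $(1,0)\in\frakl^H$, which gives $c=0$. So $p\nmid a$
and $\End(A)=k\oplus\Sl(A)$. The map $Y\mapsto(Y,0)$ embeds $\Sl(A)$ in
$\frakl/k(1,1)$, which is a subquotient of $\psl(V)$. Hence $\End(A)$ is
semisimple. By Lemma~\ref{lem:End}, $A=A_1\oplus\dots\oplus A_t$ with each
$A_i$ simple of dimension $a_i$ prime to $p$. Let $E_i\in\End(A)$ be the
projection onto $A_i$. Then $(E_i,a_i/a)\in\frakl^H$, so $E_ic=(a_i/a)c$. If
$t\ge2$, then $0=E_1E_2c=(a_1a_2/a^2)c$, a contradiction.

(ii) Let $\fraks\subseteq\Sl(A)$ be the submodule of skew-adjoint
endomorphisms. As $p$ is odd, the trace form is non-degenerate on $\fraks$.
Choose dual bases $(Y_i)$ and $(Y^i)$ of $\fraks$ and define
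$r(f)=\sum_iY^if(Y_i,0)$. This is an $H$-homomorphism, and $r\circ\mu$ is left
multiplication by $\Omega=\sum_iY^iY_i$. By Schur's lemma $\Omega$ is a
scalar. Its trace is $\dim\fraks=a(a-1)/2$, so $\Omega=(a-1)/2$. Now
\eqref{eq:vanish} gives $a\equiv1\pmod p$.
\end{proof}

\begin{prop}
\label{prop:psl}
Let $(p,\dim V)$ be $(2,8)$ or $(3,9)$. If $H\le\GL(V)$ acts semisimply on
$\psl(V)$, then it acts semisimply on $V$.
\end{prop}

\begin{proof}
By \cite[Lem.~2.3]{BMRT}, $H$ contains an ascending chain of finite subgroups
with dense union. A large enough member of the chain spans the same subalgebra
of $\End(V\oplus\psl(V))$ as $H$ does, so it has the same submodules. Thus if
there is a counterexample, there is a finite one. Let $H$ be one of least
order, and let $0\to A\to V\to B\to0$ be non-split. By Lemma~\ref{lem:psl},
$A$ and $B$ are simple, of dimensions $a$ and $b$ prime to $p$. Since $a+b$ is
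a power of $p$, the integers $a$ and $b$ are coprime.

We claim that $H$ is a non-abelian simple group. Let $K$ be a proper normal
subgroup of $H$. By Clifford's theorem $K$ is semisimple on $\psl(V)$, and so
on $V$, by minimality. If $A$ and $B$ had no $K$-constituent in common, then
$A$ would have a unique $K$-stable complement, and this would be $H$-stable.
So, by Clifford's theorem again, the simple $K$-constituents of $A$ and of $B$
form one and the same $H$-orbit. If this orbit has $t$ members of dimension
$d$, then $td$ divides both $a$ and $b$. Hence $t=d=1$, and $K$ consists of
scalars.

It follows that $H/Z$ is simple, where $Z$ is the group of scalars in $H$. As
$A$ or $B$ has dimension greater than $1$, the group $H$ is not abelian, so
$H/Z$ is not cyclic. Thus $[H,H]\not\le Z$, and therefore $H=[H,H]$. Taking
determinants on $A$ and $B$ gives $z^a=z^b=1$ for $z\in Z$. So $Z=1$, which
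proves the claim.

Let $p=2$, so that $\{a,b\}$ is $\{1,7\}$ or $\{3,5\}$. In the first case $H$
has a simple module of dimension $7$ with non-zero first cohomology, contrary
to Lemma~\ref{lem:H1}. In the second case $H$ is $\SL_3(q)$ or $\SU_3(q)$ with
$q$ even, by Lemma~\ref{lem:tables}(i). The simple modules of these groups
have dimensions $3^i8^j$, by Steinberg's theorems, so none has dimension $5$.

Let $p=3$, so that $\{a,b\}$ is $\{1,8\}$, $\{2,7\}$ or $\{4,5\}$. We apply
Lemma~\ref{lem:tables}(ii). In the first case the module of dimension $8$ is
orthogonal, contrary to Lemma~\ref{lem:psl}(ii). The second case does not
occur. In the third, $H$ is $\mathrm{Alt}_5$ or $\PSL_2(3^f)$. The simple
modules of these groups have dimensions $1,3,4,6$ and $2^i3^j$ respectively,
so again none has dimension $5$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Our first lemma is a form of the inductive step in the proof of
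\cite[Thm.~4.1]{BMRT}.

\begin{lem}
\label{lem:conjugate}
Let $P=LU$ be a parabolic subgroup of $G$, with unipotent radical $U$ and Levi
subgroup $L\supseteq T$. Let $M\supseteq L$ be the connected reductive
subgroup with root system
\[
\Phi_M=\Phi\cap(\ZZ\Phi_L+pX).
\]
If $H\le P$ acts semisimply on $\gg$, then some $U$-conjugate of $H$ lies in
$P\cap M$.
\end{lem}

\begin{proof}
The finite elementary abelian $p$-group $X/(\ZZ\Phi_L+pX)$ embeds in $k$. So
there is $x\in\frakt=\Hom(X,k)$ with kernel exactly $\ZZ\Phi_L+pX$. A root
subgroup $U_\alpha$ centralizes $x$ if and only if $x(\alpha)=0$, that is, if
and only if $\alpha\in\Phi_M$. In particular $L$ centralizes $x$.

Put $\uu=\Lie U$. Then $kx+\uu$ is a $P$-submodule of $\gg$, and $P$ acts
trivially on its quotient by $\uu$. By semisimplicity $H$ fixes some
$y\in x+\uu$, and hence it fixes the semisimple part $y_s$. The element $y_s$
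lies in $\Lie(TU)$ and has image $x$ in $\Lie(TU/U)=\frakt$. A semisimple
element of $\Lie(TU)$ is tangent to a maximal torus of $TU$
\cite[11.8]{borel}, and these tori are $U$-conjugate to $T$. Therefore
$y_s=\Ad(u)x$ for some $u\in U$, and
\[
u^{-1}Hu\le C_P(x)=L\,C_U(x).
\]
Like every closed $T$-stable subgroup of $U$, the group $C_U(x)$ is generated
by the root subgroups it contains \cite[28.1]{humphreys}. So $C_U(x)\le M$.
\end{proof}

Next we determine when the hypothesis of Lemma~\ref{lem:quotient} fails.

\begin{lem}
\label{lem:list}
Let $G$ be simple and adjoint, and let $\Psi=\Phi\cap\ZZ\Psi$ be an
irreducible subsystem of $\Phi$ such that $X/\ZZ\Psi$ has $p$-torsion. Then
$\Phi'=\Phi\cap\mathbb Q\Psi$ is an irreducible Levi subsystem, and
$(\Phi',\Psi,p)$ is one of
\begin{gather*}
(B_m,D_m,2)\ (m\ge3),\quad (G_2,A_2,3),\quad (F_4,B_4,2),\quad (F_4,D_4,2),\\
(E_7,A_7,2),\quad (E_8,A_8,3),\quad (E_8,D_8,2).
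\end{gather*}
\end{lem}

\begin{proof}
The subsystem $\Phi'$ is spanned by part of a base of $\Phi$. As $X=\ZZ\Phi$,
the group $X/\ZZ\Phi'$ is torsion-free, so $p$ divides $(\ZZ\Phi':\ZZ\Psi)$.
Also $\Phi'$ is irreducible, because $\Psi$ is irreducible of the same rank.
By Borel and de Siebenthal \cite{BdS}, the pairs displayed are all the pairs
formed by an irreducible root system and a proper closed irreducible subsystem
of the same rank. The indices are $2,3,2,4,2,3,2$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The modules $\gg_\ad$ and $\gg_\scon$ are direct sums of the corresponding
modules for the simple factors. So by Lemma~\ref{lem:basic}(i) we may assume
that $G$ is simple and adjoint. We argue by induction on $\dim G$, for both
modules at once. By Proposition~\ref{prop:BC} we may assume that $G$ is not of
type $B$ or $C$ if $p=2$. Then $H$ acts semisimply on $\gg=\gg_\ad$, by
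Lemma~\ref{lem:dual}.

Let $P=LU$ be minimal among the parabolic subgroups containing $H$. We may
assume that $P\ne G$ and $T\le L$. Define $M$ as in Lemma~\ref{lem:conjugate},
and conjugate so that $H\le P\cap M$. The lattice $\ZZ\Phi_L$ is a direct
summand of $X$ of some corank $r\ge1$, so
\begin{equation}
\label{eq:index}
(X:\ZZ\Phi_L+pX)=p^r .
\end{equation}
Since $\Phi$ spans $X$, it follows that $M\ne G$.

It is enough to show that $H$ is $M$-cr. For $P\cap M$ is a parabolic subgroup
of $M$ with Levi subgroup $L$, so $H$ then lies in a $(P\cap M)$-conjugate
$L'$ of $L$. By Lemma~\ref{lem:basic}(iii), $H$ is $L'$-irreducible, and so it
is $G$-cr by Lemma~\ref{lem:basic}(ii).

Let $K$ be a simple factor of $M$, with root system $\Psi$, and let
$\overline H$ be the image of $H$ in $K_\ad$. By Lemma~\ref{lem:basic}(i) we
have to show that $\overline H$ is $K_\ad$-cr. Note that $\dim K<\dim G$, and
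that $\Lie K\subseteq\Lie M$ are semisimple $H$-modules. If $X/\ZZ\Psi$ has no
$p$-torsion, then $\Lie K_\ad$ is semisimple by Lemma~\ref{lem:quotient}, and
induction applies. Otherwise $(\Phi',\Psi,p)$ is listed in
Lemma~\ref{lem:list}, and there are three cases.

\smallskip
\emph{Case 1: $\Phi'$ has two root lengths.}
As types $B$ and $C$ are excluded for $p=2$, either $G=G_2$ and $\Psi=A_2$, or
$G=F_4$ and $\Psi$ is $B_4$, $D_4$ or $D_3$. Here $A_2$ and $D_4$ are the
systems of long roots, and $D_3$ is a Levi subsystem of $D_4$. In $G_2$ and
$F_4$ the coroots of the long roots span the cocharacter lattice. So in each
case $K$ is simply connected. Thus $\overline H$ acts semisimply on
$\Lie K_\scon=\Lie K$, and induction applies.

\smallskip
\emph{Case 2: $(\Psi,p)$ is $(A_7,2)$ or $(A_8,3)$.}
We have central isogenies $\SL(V)\to K\to\mathrm{PGL}(V)$ with $\dim V=8$ or
$9$. The image of $\Lie K$ in $\Lie\mathrm{PGL}(V)$ contains the image
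$\psl(V)$ of $\Sl(V)$. So $\psl(V)$ is a semisimple $\overline H$-module. By
Proposition~\ref{prop:psl}, the preimage of $\overline H$ in $\GL(V)$ is
semisimple on $V$. Hence $\overline H$ is $K_\ad$-cr.

\smallskip
\emph{Case 3: $G=E_8$, $\Psi=D_8$ and $p=2$.}
We show that this does not occur. The lattice $\ZZ\Psi$ has index $2$ in $X$
and lies in $\ZZ\Phi_L+2X$, so $r=1$ by \eqref{eq:index}. Thus $\Phi_L$ is a
Levi subsystem of rank $7$ in both $D_8$ and $E_8$. Comparing the Dynkin
diagrams, we find that its type is
\[
D_7,\qquad D_5A_2,\qquad A_3A_4\qquad\text{or}\qquad A_7 .
\]
So $L$ has a simple factor $J$ of type $D_7$, $D_5$, $A_3$ or $A_7$. The roots
of $J$ span a direct summand of $X$. By Lemma~\ref{lem:quotient}, $\Lie J_\ad$
is a quotient of $\Lie L$, and hence of the semisimple $H$-module $\Lie P$.
But the image of $H$ under $P\to L\to J_\ad$ is $J_\ad$-irreducible, by
Lemma~\ref{lem:basic}(iii). This contradicts Lemma~\ref{lem:noirr}.
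\end{proof}

\section{Proof of Theorem \ref{thm:LieG}}
\label{sec:LieG}

\begin{proof}[Proof of Theorem \ref{thm:LieG}]
Let $K$ be a simple factor of $G$. Then $\Lie K$ is a semisimple $H$-module.
If $K$ is not intermediate, then $\Lie K$ is isomorphic to $\Lie K_\scon$ or
to $\Lie K_\ad$, so the image of $H$ in $K_\ad$ is completely reducible by
Theorem~\ref{thm:main}. If $K$ is intermediate, then it has type $A_7$ with
$p=2$ or type $A_8$ with $p=3$, and the same conclusion follows as in Case~2
above. Now apply Lemma~\ref{lem:basic}(i).
\end{proof}

We close by comparing Theorem~\ref{thm:main} with the earlier criteria and by
describing what remains open.

\begin{rem}
\label{rem:compare}
Suppose that $H$ is separable in $G$ and semisimple on $\gg$. We claim that
$\gg_\ad$ is a semisimple $H$-module. By Theorem~\ref{thm:BMR}, $H$ is $G$-cr,
so $C=C_G(H)$ is reductive \cite[Prop.~3.12]{BMR}. Let $S$ be a maximal torus
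of $C$, put $L=C_G(S)\supseteq H$, and choose $T\le L$. The subspace
$\Hom(X/\ZZ\Phi_L,k)$ of $\frakt$ is fixed by $L$, so it lies in
$(\gg^H)^S=(\Lie C)^S=\Lie S$. Its dimension is therefore at most $\dim Z(L)$,
which means that $X/\ZZ\Phi_L$ has no $p$-torsion. Hence the composite
\[
\frakt\to\Hom(\ZZ\Phi,k)\to\Hom(\ZZ\Phi_L,k)
\]
is surjective. The kernel $\zz$ of the second map is a trivial $L$-submodule
of $\gg_\ad$. So $\gg_\ad$ is the sum of $\zz$ and the image of $\gg$, and the
claim follows.

In the situation of Theorem~\ref{thm:BHMR}, this applies to the subgroup
$\rho(H)$ of $\rho(G)$. Thus $\Lie\rho(G)_\ad$ is semisimple whenever
$V\otimes V^*$ is.
\end{rem}

\begin{exmp}
\label{ex:E8}
Let $p=2$ and $G=E_8$, and let $H=\langle T,w\rangle$, where $w\in N_G(T)$
inverts $T$. Then $\gg$ is the direct sum of the trivial $H$-module $\frakt$
and the simple $H$-modules $\gg_\alpha\oplus\gg_{-\alpha}$. So $H$ satisfies
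the hypothesis of Theorem~\ref{thm:main}. However, $C_G(H)=1$ while
$\gg^H=\frakt$, so $H$ is not separable in $G$. The same holds for $\rho(H)$
in $\rho(G)$ for any non-degenerate $G$-module $V$. By Theorem~\ref{thm:BHMR},
$V\otimes V^*$ is never semisimple for $H$. In particular, the separability
assertion of that theorem has no analogue under the hypothesis of
Theorem~\ref{thm:main}.
\end{exmp}

\begin{rem}
\label{rem:open}
We do not know whether Theorem~\ref{thm:LieG} holds for all $G$. Its proof
reduces this question to the intermediate simple groups. For an intermediate
group of type $A$ we have $\gg\cong\psl(V)\oplus k$. So in this type the
question is whether Proposition~\ref{prop:psl} holds whenever $p^2$ divides
$\dim V$. Lemma~\ref{lem:psl} restricts a counterexample in every dimension,
but our use of Lemma~\ref{lem:tables} is confined to small dimensions. The
groups $\SO_{2n}$ and the half-spin groups in characteristic $2$ also remain
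open. For all these groups Theorem~\ref{thm:main} gives the criterion with
$\gg_\ad$ or $\gg_\scon$ in place of $\gg$.
\end{rem}

\end{document}
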